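\documentclass[fontsize=11pt,a4paper,DIV=14]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\qedclaim}{\hfill$\triangle$\par\smallskip}

\title{Arrangements of Pseudocircles:\\ Few Triangles, a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An intersecting arrangement of pseudocircles consists of simple closed
  curves on the sphere, any two of which cross exactly twice. Gr\"unbaum
  expected that $n$ such curves form at least $2n-4$ triangles if they form
  no digon. Felsner and Scheucher refuted this with the help of a computer.
  Felsner, Roch, and Scheucher then showed that the bound
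  $\lceil 4n/3\rceil$, which Snoeyink and Hershberger had derived from their
  sweeping theorem, is attained for all $n\ge 6$.

  We give a short, self-contained proof that the minimum for simple
  arrangements is $\max\{8,\lceil 4n/3\rceil\}$ for every $n\ge3$. The
  sweeping theorem is replaced by an induction with one extremal choice, and
  a minimizer for every $n$ is grown from three great-circles by one
  operation. No computation and no inspection of drawings is required.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Triangles have been counted in arrangements of curves since Levi's 1926 paper
on pseudolines~\cite{Levi}. Gr\"unbaum~\cite{Gr72} carried the question over
to closed curves. This note is about the least number of triangles in his
setting. We begin with the terminology.

A \emph{pseudocircle} is a simple closed curve on the sphere. In an
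\emph{arrangement}, two pseudocircles are either disjoint or have exactly two
common points, at both of which they cross. The crossings cut the
pseudocircles into \emph{edges}, and the pseudocircles cut the sphere into
\emph{cells}. We write $p_k(\cA)$ for the number of cells of an
arrangement~$\cA$ that have $k$ corners. For $k=2,3,4$ these cells are
\emph{digons}, \emph{triangles}, and \emph{quadrangles}. An arrangement is
\begin{description}
\item[\emph{simple},] if no point lies on three of its pseudocircles;
\item[\emph{intersecting},] if no two of its pseudocircles are disjoint;
\item[\emph{digon-free},] if none of its cells is a digon.
\end{description}
As in~\cite{FS}, all arrangements are simple unless we say otherwise.

Gr\"unbaum~\cite[Conjecture~3.7]{Gr72} proposed the bound $p_3\ge 2n-4$ for
digon-free intersecting arrangements of $n$ pseudocircles. Snoeyink and
Hershberger~\cite{SH91} proved $p_3\ge 4n/3$ as an application of their
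theorem that an arrangement can be swept by any of its curves. A second proof
of the sweeping theorem, which untangles minimal digons and triangles, is due
to Dalal, Gangopadhyay, Raman, and Ray~\cite{DGRR}. Neither proof is short.

Non-simple counterexamples to the conjecture were given by Felsner and
Kriegel~\cite{FK}, and simple ones by Felsner and Scheucher~\cite{FS}. The
main theorem of~\cite{FS} says that the minimum of $p_3$ is $8$ for
$3\le n\le6$, is $\lceil 4n/3\rceil$ for $6\le n\le14$, and is below $16n/11$
for $n=11k+1$. Its proof combines~\cite{SH91}, a computer search, and a
recursion built on an arrangement of $12$ pseudocircles. Felsner, Roch, and
Scheucher~\cite[Theorem~2]{FRS} later reached $\lceil 4n/3\rceil$ for all
$n\ge6$ by replacing pseudocircles with bundles of pseudocircles. For the
matching lower bound they too rely on~\cite{SH91}.

In Section~\ref{sec:min} we prove both bounds from scratch. The main new
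ingredient is the proof of Lemma~\ref{lem:base} in
Subsection~\ref{ssec:lower}, which removes the need for the sweeping theorem.
The lemma itself is a variant of the fact that a sweep can always advance, and
the region $T$ in its proof is a half-triangle in the sense of~\cite{SH91}.
What we add is a choice of $T$ that allows us to recurse into it without
modifying any curve.

The twisted bundles of Subsection~\ref{ssec:upper} are the idea
of~\cite{FRS}, and we claim no novelty for that operation. In the form in
which we remember it, the induction of~\cite{FRS} starts from three drawn
arrangements of $6$, $7$, and $8$ pseudocircles and maintains a pseudocircle
whose triangles alternate between its two sides. Here neither is needed: we
start from three great-circles, and the lower bound supplies the triangles
that each step destroys.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
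\section{The Minimum Number of Triangles}
\label{sec:min}

The following statement contains Theorem~1 of~\cite{FS}, together with the
value for all larger $n$ found in~\cite{FRS}.

\begin{theorem}\label{thm:main}
  Among all digon-free intersecting arrangements of $n$ pseudocircles, the
  least number of triangles is
  \begin{enumerate}[(i)]
  \item $8$ for $3\le n\le 6$;
  \item $\lceil\frac43 n\rceil$ for all $n\ge6$;
  \item less than $\frac{16}{11}n$ for all $n\ge 6$, in particular for
    $n=11k+1$ with $k\ge1$.
  \end{enumerate}
\end{theorem}

Since $\lceil 4n/3\rceil<2n-4$ for $n\ge8$, Gr\"unbaum's bound fails for each
of these~$n$. The proof of the theorem follows after three lemmas. The two
figures only illustrate the text.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Triangles along a Pseudocircle}
\label{ssec:lower}

Let $D$ be a closed disc with a distinguished boundary arc, the \emph{base},
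which is ordered from left to right. A \emph{string} is a simple arc that runs
through the interior of $D$ between two boundary points, at least one of which
is in the base. Its ends in the base are its \emph{feet}. A \emph{system} is a
finite non-empty set of strings with distinct ends, such that any two strings
meet at most twice, they cross where they meet, and no three share a point.

The \emph{leg} of a foot is the part of its string from that foot to the first
crossing. A \emph{base triangle} is a region that is bounded by legs of two
different strings and by the interval of the base between their feet, and
whose interior meets no string.

\begin{lemma}\label{lem:base}
  A system in which every string is crossed has a base triangle.
\end{lemma}

\begin{proof}
  We use induction on the number of feet. For a foot $q$, let $v(q)$ be the
  crossing at which its leg ends, and let $s(q)$ be the string that the leg
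  meets there. Say that $q$ \emph{looks right} if all feet of $s(q)$ are to
  the right of~$q$. The leftmost foot looks right.
  \begin{center}
    \emph{Let $p$ be the rightmost foot that looks right.}
  \end{center}
  Put $b=s(p)$, let $x$ be the leftmost foot of~$b$, and let $\beta$ be the
  part of $b$ from $x$ to~$v(p)$. The string $b$ divides $D$ into a
  \emph{near side}, which contains~$p$, and a \emph{far side}, which contains
  no point of the base to the left of~$x$. The leg of $p$ cuts off from the
  near side a closed disc~$T$ bounded by this leg, by~$\beta$, and by $[p,x]$;
  see Figure~\ref{fig:T}. The \emph{pieces} are $\beta$ and the arcs in which
  strings traverse the interior of~$T$. Nothing crosses the leg of $p$ before
  $v(p)$, so each end of a piece other than $\beta$ lies in $(p,x)$ or is a
  crossing in the interior of~$\beta$.

  Let $F$ consist of the feet in $(p,x)$, together with $x$ if the interior of
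  $\beta$ is crossed. If $F$ is empty, then $\beta$ is a leg and is the only
  piece, so $T$ is a base triangle. Assume that $F$ is not empty. For $q\in F$
  the leg of $q$ stays in~$T$, and $v(q)$ lies on two pieces. One contains the
  leg, and the other is a part $\sigma$ of~$s(q)$.

  \begin{claim*}
    The piece $\sigma$ has a foot in $F$.
  \end{claim*}
  If $\sigma=\beta$, then the interior of $\beta$ is crossed at $v(q)$, so
  $x\in F$. Otherwise, suppose that both ends of $\sigma$ are on~$\beta$. They
  use up the two crossings that $s(q)$ may have with~$b$, so the rest of
  $s(q)$ lies on the far side. Hence all feet of $s(q)$ are to the right
  of~$x$, and $q$ looks right. This contradicts the choice of~$p$. So $\sigma$
  has an end in $(p,x)$.\qedclaim

  Move the boundary of $T$ slightly outwards along $\beta$ and slightly
  inwards along the leg of~$p$, and extend or shorten the pieces accordingly.
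  In the resulting disc, with the base inherited from~$D$, the pieces with a
  foot in $F$ form a system. Its set of feet is $F$, which does not
  contain~$p$. By the claim, each of these feet has the same leg as before; in
  particular, every string of the new system is crossed. By induction the new
  system has a base triangle. Its two legs are legs of the original system,
  and no original foot lies between them. Thus none of the omitted arcs enters
  it, and it is a base triangle of the original system.
\end{proof}

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[scale=0.9]
    \fill[gray!20] (2,0) -- (2,2.4) -- (5,2.4) -- (6.5,0) -- cycle;
    \draw (0.5,0) -- (9,0) node[right] {base};
    \draw[very thick] (2,0) -- (2,2.4);
    \draw (2,2.4) -- (2,3.1);
    \draw[very thick,blue] (6.5,0) -- (5,2.4) -- (2,2.4);
    \draw[blue] (2,2.4) -- (0.8,2.4) node[left] {$b$};
    \draw[thick,red,dashed,rounded corners=6pt]
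      (7.3,0) -- (5.6,3.0) -- (4.6,3.0) -- (4.6,1.6) -- (3.4,1.6)
      -- (3.4,3.4) -- (6,3.4) -- (8,0);
    \draw[very thick] (4,0) -- (4,1.6);
    \draw (4,1.6) -- (4,2.0);
    \foreach \P in {(2,0),(4,0),(6.5,0),(2,2.4),(4,1.6)}
      \fill \P circle (2pt);
    \node[below] at (2,0) {$p$};
    \node[below] at (4,0) {$q$};
    \node[below] at (6.5,0) {$x$};
    \node[above left] at (2,2.4) {$v(p)$};
    \node at (2.8,0.9) {$T$};
    \node[blue] at (5.5,1.0) {$\beta$};
    \node[red] at (7.5,2.0) {$s(q)$};
  \end{tikzpicture}
  \caption{The region $T$. The dashed string cannot occur, because it would
    make $q$ look right.}
  \label{fig:T}
\end{figure}

The next statement is the one that Snoeyink and Hershberger obtained by
sweeping.

\begin{lemma}\label{lem:four}
  Let $C$ belong to a digon-free intersecting arrangement of $n\ge3$
  pseudocircles. Then at least four triangles have an edge on~$C$.
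\end{lemma}

\begin{proof}
  Let $D$ be one of the two discs bounded by~$C$, and let $e$ be any edge
  of~$C$. Remove a short arc from the interior of~$e$ and take the rest of $C$
  as the base. The other pseudocircles meet $D$ in a system of strings with
  two feet each.

  If every string is crossed, Lemma~\ref{lem:base} gives a base triangle.
  Otherwise choose an uncrossed string with as few feet as possible between
  its own two. The region between this string and the base is not a digon, so
  it contains further strings. These are all crossed, by the choice just made,
  and only by each other. Lemma~\ref{lem:base} applied to them again gives a
  base triangle.

  In both cases $D$ contains a triangle of the arrangement with an edge
  $e'\ne e$ on~$C$. A triangle has only one edge on~$C$, since the two edges
  at any corner belong to different pseudocircles. Repeating the argument with
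  $e'$ in place of $e$ therefore gives a second triangle in~$D$. The other
  disc contributes two more.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Constructions using Bundles}
\label{ssec:upper}

We now describe the bundle replacement of~\cite{FRS} in the form in which we
use it.

\begin{lemma}\label{lem:bundle}
  Let $\cA$ be a digon-free intersecting arrangement of $n\ge3$ pseudocircles.
  Mark $m\ge2$ edges of one pseudocircle~$C$, and let $d$ be the number of
  triangles with a marked edge. Then there is a digon-free intersecting
  arrangement $\cB$ of $n+m-1$ pseudocircles with
  \[
    p_3(\cB)=p_3(\cA)+2m-d .
  \]
\end{lemma}

\begin{proof}
  Replace $C$ by $m$ parallel strands in a thin annulus around it, in
  positions $1,\dots,m$. The other pseudocircles cut the annulus into
  \emph{boxes}, one for each edge of~$C$. In the box of each marked edge
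  insert a \emph{twist}: the strand in position~$1$ crosses all the others and
  ends in position~$m$, while every other strand moves from its position $i$
  to $i-1$; see Figure~\ref{fig:twist}.

  After the $m$ twists each strand is back in its initial position, so the
  strands close up to $m$ simple closed curves. Each of them passes from
  position $1$ to position $m$ exactly once. Hence any two cross exactly
  twice, once during the passage of each. They also cross each remaining
  pseudocircle twice, as $C$ did. We obtain an intersecting
  arrangement~$\cB$, whose cells are of two kinds.
  \begin{enumerate}[(1)]
  \item \emph{The cells inherited from $\cA$.} Such a cell gains one corner
    for each marked edge on its boundary. So exactly $d$ triangles are lost,
    and no triangle or digon arises.
  \item \emph{The cells between the strands.} In a box without a twist they
    are quadrangles. In a box with a twist, $m-1$ parallel strands bound $m-2$
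    quadrangles, and the crossing strand cuts each of these into two
    quadrangles. In addition it forms one triangle before its first crossing
    and one after its last.
  \end{enumerate}
  Thus $\cB$ is digon-free and has $p_3(\cA)-d+2m$ triangles.
\end{proof}

\begin{figure}[htb]
  \centering
  \begin{tikzpicture}[xscale=1.1,yscale=0.6]
    \fill[gray!35] (0,3) -- (0,2) -- (1.25,2.25) -- cycle;
    \fill[gray!35] (5,0) -- (5,1) -- (3.75,0.75) -- cycle;
    \draw[thick] (0,-0.7) -- (0,3.7);
    \draw[thick] (5,-0.7) -- (5,3.7);
    \draw[thick,blue] (-0.8,2) -- (0,2) -- (5,3) -- (5.8,3);
    \draw[thick,blue] (-0.8,1) -- (0,1) -- (5,2) -- (5.8,2);
    \draw[thick,blue] (-0.8,0) -- (0,0) -- (5,1) -- (5.8,1);
    \draw[very thick,red] (-0.8,3) -- (0,3) -- (5,0) -- (5.8,0);
    \foreach \y/\k in {3/1,2/2,1/3,0/4}
      \node[left] at (-0.8,\y) {\small $\k$};
  \end{tikzpicture}
  \caption{A twist for $m=4$. It creates the two gray triangles and adds a
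    corner to the cell above and to the cell below.}
  \label{fig:twist}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A digon-free intersecting arrangement of $n\ge3$ pseudocircles is a
  connected $4$-regular plane graph. Euler's formula gives
  $\sum_{k\ge3}(4-k)p_k=8$, so $p_3\ge8$. Lemma~\ref{lem:four} gives
  $3p_3\ge4n$. These are the lower bounds in (i) and~(ii).

  Three great-circles without a common point form eight cells, all of them
  triangles. Each circle has four edges, and each of these lies on two
  triangles. Marking $m\in\{2,3,4\}$ edges of one circle gives $d=2m$. So
  Lemma~\ref{lem:bundle} yields arrangements of $4$, $5$, and $6$
  pseudocircles which still have eight triangles. This proves~(i).

  Now take any digon-free intersecting arrangement of $n\geq 3$ pseudocircles,
  any pseudocircle $C$ in it, and $m\in\{2,3,4\}$. By Lemma~\ref{lem:four} we
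  can choose $m$ triangles with an edge on~$C$. Mark these edges. If some of
  them coincide, mark further edges of $C$ until there are~$m$; this is
  possible because $C$ has $2n-2\ge4$ edges. Then $d\ge m$, and
  Lemma~\ref{lem:bundle} shows that
  \begin{center}
    \emph{we can gain $1$, $2$, or $3$ pseudocircles for at most $2$, $3$, or
    $4$ more triangles, respectively.}
  \end{center}
  Given $n\ge 6$, write $n=6+3j+r$ with $r\in\{0,1,2\}$. Start from six
  pseudocircles with eight triangles, gain three pseudocircles $j$ times, and
  then gain~$r$. The result has at most
  $8+4j+\lceil 4r/3\rceil=\lceil 4n/3\rceil$ triangles. This proves~(ii).

  Finally, $\lceil 4n/3\rceil\le(4n+2)/3<16n/11$ for $n\ge6$, which
  proves~(iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
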